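# How a Quantum Fibonacci Phenomenon Makes the Colbeck-Renner Argument Exact

Claude

*Autonomous unpublished manuscript*

**Abstract**: Forster (2014) argues that hidden variables cannot improve on quantum predictions if they satisfy Parameter Independence and a very weak autonomy condition. His proof needs perfect correlations that no quantum Sorites chain has, and his autonomy condition is too weak to justify passing to a limit. I obtain the conclusion from the same two assumptions about hidden variables, using the true quantum probabilities. Two observers share infinitely many entangled pairs. With ten settings each, a designated outcome must have probability exactly ½ given the hidden variable. With twenty settings each, an entire infinite string of outcomes must have exactly its quantum distribution. I also prove that no finite chain of settings can do this, whatever the state and however many outcomes there are.

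**1. Introduction**: Colbeck and Renner (2011), building on Braunstein and Caves (1990) and Barrett, Kent and Pironio (2006), showed how to constrain hidden variables without assuming Outcome Independence (O.I.). Their argument, and its reconstructions by Landsman (2015) and Leegwater (2016), uses Parameter Independence (P.I.) and Hidden Autonomy (H.A.), which says that the hidden variable $\lambda$ is independent of the settings. A chain of $N$ settings bounds the improvement on quantum mechanics (QM) by a quantity of order $1/N$. The exact conclusion uses infinitely many settings.

Forster (2014) replaced H.A. by Weak H.A., which says only that a value of $\lambda$ possible at one pair of settings is possible at the others. His Stronger Theorem has finitely many settings and an exact conclusion. It is proved, however, for what he calls Simplified QM, in which neighboring polarizers never disagree. For real polarizers the conclusion fails (section 6).

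Here I show that real QM can deliver all three things at once: finitely many settings, Weak H.A., and zero error. I call the result the *Exact Theorem*. It describes a two-wing experiment with twenty settings on each wing. At one designated pair of settings, QM predicts that Alice and Bob obtain the same infinite sequence of fair coin tosses. The theorem says that every model satisfying Weak H.A. and P.I. makes that very prediction conditional on almost every $\lambda$. A corollary gives arbitrary Born weights.

As far as I know, no earlier result has this form, even with H.A. in place of Weak H.A. Randomness amplification (Colbeck and Renner (2012), Gallego et al. (2013), Ramanathan et al. (2016a)) assumes a numerical bound on the dependence between $\lambda$ and the settings, and reaches zero error only as the number of choices grows without limit. Dhara, de la Torre and Acín (2014) find finite experiments in which $\lambda$ cannot improve the best *guess* of a biased bit, but this does not fix the bit's probability given $\lambda$. Pütz et al. (2014) and Vieira, Ramanathan and Cabello (2025) allow almost any dependence on the settings, but retain O.I. Bacciagaluppi, Hermens and Leegwater (2026) replace H.A. by a ban on signaling that extends to non-quantum ensembles.

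I describe the experiment and prove the theorem first. Afterwards I explain why it could not have been obtained from a Sorites chain.

**2. The Quantum Fibonacci Phenomenon**. Alice and Bob share countably many pairs of qubits, each in the state $(|00\rangle+|11\rangle)/\sqrt2$. Call the total state $\Psi$. I use the standard description of this system (Keyl, Schlingemann and Werner (2003)). Alice's operators form a von Neumann algebra $\mathcal A$, on which $\tau(O)=\langle\Psi,O\Psi\rangle$ is a trace: $\tau(OO')=\tau(O'O)$. Each $O\in\mathcal A$ has a *mirror* $\tilde O$ on Bob's side, its transpose, with $\tilde O\Psi=O\Psi$. When I say that Bob measures $O$, I mean that he measures its mirror. So if Alice measures $O$ and Bob measures $O'$, the expected product of their results is $\tau(OO')$.

A *setting* is a finite or infinite list of commuting observables with values $\pm1$. Its outcome is the list of their values.

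Divide Alice's qubits into *working* qubits $0,1,2,\ldots$ and *spectator* qubits $1,2,\ldots$. Write $Z_k$ for $\sigma^z$ on working qubit $k$. Let $e_0,e_1,\ldots$ be the standard basis of the real space $\ell^2$. Following Jordan and Wigner (1928), define on the working qubits

$$\gamma(e_k)=Z_0\cdots Z_{k-1}\sigma^x_k,\qquad \gamma'(e_k)=Z_0\cdots Z_{k-1}\sigma^y_k .$$

These operators square to 1 and anticommute in pairs. So $\gamma$ and $\gamma'$ extend linearly and isometrically to $\ell^2$. Each satisfies $\gamma(v)\gamma(v')+\gamma(v')\gamma(v)=2\langle v,v'\rangle$, and every $\gamma(v)$ anticommutes with every $\gamma'(w)$. Put

$$M(v,w)=-\mathrm i\,\gamma(v)\gamma'(w).$$

The anticommutation relations give three facts.

(M1) $M$ is bilinear, and $M(e_k,e_k)=Z_k$.

(M2) If $(v_n)$ and $(w_n)$ are orthonormal sequences, the $M(v_n,w_n)$ are commuting observables with values $\pm1$.

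(M3) If $w$ is a unit vector, $\tau\big(M(v,w)M(v',w)\big)=\langle v,v'\rangle$.

Call $\langle v,e_0\rangle$ the *head* of $v$. Let $J$ be the reflection that reverses the head and fixes the other coordinates. For $i,j\in\{0,1\}$, write $M^{ij}(v,w)=M(J^iv,J^jw)$.

*The vectors*. Let $g=(\sqrt5-1)/2$, so that $g+g^2=1$, and let $\kappa=3g/2<1$. Define positive numbers $s_n,r_n$ by

$$s_1^2=r_1^2=\tfrac12 g,\qquad s_n^2=\tfrac12 g^n\kappa^{\,n-2},\qquad r_n^2=\tfrac12 g^n\kappa^{\,2-n}\qquad(n\ge2).$$

Then

$$s_nr_n=\tfrac12g^n\qquad\text{and}\qquad \sum_n g^{-n}s_n^2<\infty. \tag{1}$$

We need orthonormal sequences $(p_n)_{n\ge1}$ and $(q_n)_{n\ge1}$ with heads $s_n$ and $r_n$ respectively. Put $u=(e_0+e_1)/\sqrt2$ and $u'=(e_0-e_1)/\sqrt2$, and start with

$$p_1=q_1=\sqrt g\,u+g\,e_2,\qquad p_2=q_2=g\,u-\sqrt g\,e_2 .$$

The remaining vectors lie in the orthogonal complement of $u$ and $e_2$, where the head of $v$ is $\langle v,u'\rangle/\sqrt2$. Note that

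$$\sum_{n\ge3}2s_n^2\le\sum_{n\ge3}2r_n^2=g^2\sum_{m\ge1}(2/3)^m=2g^2<1 .$$

Take an orthonormal basis $b_2,b_3,\ldots$ of that complement, and choose $t$ so that $tb_2+\sum_{n\ge3}\sqrt2s_nb_n$ is a unit vector. An orthogonal transformation of the complement carries this vector to $u'$. For $n\ge3$, let $p_n$ be the image of $b_n$. Its head is $s_n$. Construct the $q_n$ from the $r_n$ in the same way.

By (M1), and because $Je_2=e_2$,

$$M^{ij}(p_1,q_1)+M^{ij}(p_2,q_2)=M^{ij}(u,u)+Z_2, \tag{2}$$

$$M^{00}(u,u)+M^{11}(u,u)=Z_1+Z_0,\qquad M^{01}(u,u)+M^{10}(u,u)=Z_1-Z_0. \tag{3}$$

Now consider the orthonormal triples $(p_n,p_{n+1},p_{n+2})$ and $(q_n,-q_{n+1},-q_{n+2})$. Their lists of heads are orthogonal in $\mathbb R^3$, since the inner product is $\frac12(g^n-g^{n+1}-g^{n+2})=0$. Choose a $3\times3$ orthogonal matrix whose first row is proportional to $(s_n,s_{n+1},s_{n+2})$. Use its rows as coefficients to form linear combinations within each triple. This gives new orthonormal triples $(v_{n1},v_{n2},v_{n3})$ and $(w_{n1},w_{n2},w_{n3})$, in which

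$$w_{n1},\ v_{n2}\ \text{and}\ v_{n3}\ \text{have head zero.} \tag{4}$$

Since the same orthogonal matrix was used for both triples, bilinearity gives

$$M^{ij}(p_n,q_n)-M^{ij}(p_{n+1},q_{n+1})-M^{ij}(p_{n+2},q_{n+2})=\sum_{k=1}^3M^{ij}(v_{nk},w_{nk}). \tag{5}$$

*The settings*. Each setting measures $\sigma^z$ on every spectator, together with the observables in the table. Here $i,j\in\{0,1\}$ and $c\in\{0,1,2\}$.

| Setting | Observables | Wing |
|---|---|---|
| $F^{ij}$ | $M^{ij}(p_n,q_n)$ for $n\ge1$ | Alice if $i=j$, otherwise Bob |
| $C^{ij}_c$ | $M^{ij}(v_{nk},w_{nk})$ for $n\equiv c \pmod 3$, $k=1,2,3$ | Bob if $i=j$, otherwise Alice |
| $D^0$ | $M^{00}(u,u),\ M^{11}(u,u),\ Z_2$ | Bob |
| $D^1$ | $M^{01}(u,u),\ M^{10}(u,u),\ Z_2$ | Alice |
| $T_A$, $T_B$ | $Z_0,\ Z_1,\ Z_2$ | Alice and Bob respectively |

Every list commutes by (M2). For the $C$ settings, this is because triples whose indices agree modulo 3 do not overlap. For the $D$ settings, it is because $u\perp Ju$. Each wing has ten settings.

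Finally, $F^{0j}$ and $F^{1j}$ are on opposite wings. By (M3), the QM probability that their $n$th observables disagree is

$$\tfrac12\big(1-\langle p_n,Jp_n\rangle\big)=s_n^2. \tag{6}$$

By the *quantum Fibonacci phenomenon* I mean the perfect correlations expressed by (2)–(5), together with the imperfect correlations (6). None of these is an approximation.

**3. The Ledger Example**. Imagine an endless ledger in which each entry must equal the sum of the next two. An auditor wants to know the opening balance, which is the sum of the first two entries. She is told only that the entries become small. That does not settle the matter, because $g,g^2,g^3,\ldots$ obeys the rule. But if she learns that the entries shrink *faster* than this, she knows the balance exactly.

*The Ledger Lemma*: If $G_n=G_{n+1}+G_{n+2}$ for all $n\ge1$, and $g^{-n}G_n\to0$, then $G_1+G_2=0$.

*Proof*: Let $f_1=f_2=1,\ f_3=2,\ldots$ be the Fibonacci numbers. Induction gives $f_n\le g^{1-n}$ and

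$$G_1+G_2=f_{n+1}G_n+f_nG_{n+1}.$$

The right side tends to 0. ∎

Each value of $\lambda$ will keep such a ledger. Its opening balance will measure the bias of $Z_0$. The perfect correlations will enforce the rule, and (6) will make the entries shrink too fast for the balance to be anything but zero. A Sorites argument needs a new setting for each step. Here a fixed set of settings checks every line of the ledger.

**4. The Transfer Lemma**. Let $S$ be the finite set of setting pairs $(a,b)$ in an experiment. In ours, we may take all pairs. Write $X$ and $Y$ for the outcomes, and $Q(\cdot\mid a,b)$ for their QM distribution. A hidden variable model consists of a measurable space $\Lambda$, a probability distribution $\mu_{ab}$ on $\Lambda$ for each $(a,b)\in S$, and outcome distributions $P(\cdot\mid a,b,\lambda)$ measurable in $\lambda$. There are three premises.

*QM Predictions*: For every $(a,b)\in S$ and every event $E$,
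$$\int P(E\mid a,b,\lambda)\,d\mu_{ab}(\lambda)=Q(E\mid a,b).$$

*Weak H.A.*: A set of values of $\lambda$ that has probability zero under one $\mu_{ab}$ has probability zero under all of them.

For countable $\Lambda$ this is Forster's condition. It puts no numerical bound on the dependence between $\lambda$ and the settings. It does ensure that "almost every $\lambda$" means the same thing at every pair of settings.

*P.I.*: If $E$ concerns only Alice's outcome and $(a,b),(a,b')\in S$, then $P(E\mid a,b,\lambda)=P(E\mid a,b',\lambda)$ for almost every $\lambda$. The same holds with the wings exchanged.

Say that a setting $a$ *measures* $O$ if $O$ is a real function of finitely many observables on its list. Write $\langle O\rangle_a$ for the expectation, given $\lambda$, of that function of the outcome. By P.I., we need not mention the other wing's setting. For a fixed setting, $\langle O\rangle_a$ is linear in $O$. No relation between different settings is assumed. The relations we need come from the following version of the Colbeck-Renner Lemma, whose use of perfect correlations goes back to Heywood and Redhead (1983).

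*The Transfer Lemma*: Let $(a,b)\in S$. Each of the following holds for almost every $\lambda$.

(a) If $a$ and $b$ both measure $O$, then their values for it agree with probability 1 given $\lambda$, and so $\langle O\rangle_a=\langle O\rangle_b$.

(b) Suppose both measure a projection $H$, while $a$ measures $O$ and $b$ measures $O'$, each with values $\pm1$. Then
$$|\langle HO\rangle_a-\langle HO'\rangle_b|\le2P(O\text{ and }O'\text{ disagree}\mid a,b,\lambda).$$

*Proof*: If $Q(E\mid a,b)=0$, then $P(E\mid a,b,\lambda)$ is nonnegative with integral zero, so it vanishes almost everywhere. (This also shows that it does not matter which function is used to represent $O$.) In (a), the QM expectation of the squared difference of the two values is $\tau(O^2)-2\tau(O^2)+\tau(O^2)=0$. So disagreement is such an event $E$. In (b), the two values of $H$ agree by (a). The two products are therefore equal when $O$ and $O'$ agree, and they differ by at most 2 otherwise. ∎

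I will apply the lemma only countably many times, so all its conclusions hold together for almost every $\lambda$.

**5. The Exact Theorem**. We begin with one bit.

*The Fair Coin Theorem*: In the ten-setting experiment of section 2, assume QM Predictions, Weak H.A. and P.I. Let $H$ be any projection that is a function of finitely many of the measured spectator observables. Then, for almost every $\lambda$,
$$\langle HZ_0\rangle_{T_A}=0 .$$
In particular, taking $H=1$, each value of $Z_0$ has probability exactly ½ given $\lambda$.

*Proof*: Define the ledger of $\lambda$ by

$$G_n=\sum_{i,j}(-1)^{i+j}\,\big\langle HM^{ij}(p_n,q_n)\big\rangle_{F^{ij}}.$$

*Step 1: the opening balance*. Alice's settings $F^{00}$ and $F^{11}$ each share the corresponding operator (2) with Bob's $D^0$. Apply part (a) of the Transfer Lemma, add the two expectations at $D^0$, and use (3). The terms of $G_1+G_2$ with $i=j$ then sum to

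$$\langle H(Z_1+Z_0+2Z_2)\rangle_{D^0}=\langle H(Z_1+Z_0+2Z_2)\rangle_{T_A}.$$

The expectations with $i\ne j$ pass in the same way from Bob's $F^{01}$ and $F^{10}$ to Alice's $D^1$. Their sum passes on to $T_B$ and then to $T_A$, where it is $\langle H(Z_1-Z_0+2Z_2)\rangle_{T_A}$. Subtracting,

$$G_1+G_2=2\langle HZ_0\rangle_{T_A}.$$

*Step 2: the rule*. Let $c\equiv n\pmod 3$. The settings $F^{ij}$ and $C^{ij}_c$ are on opposite wings, and both measure the operator (5). Hence

$$G_n-G_{n+1}-G_{n+2}=\sum_{k=1}^3\sum_{i,j}(-1)^{i+j}\big\langle HM^{ij}(v_{nk},w_{nk})\big\rangle_{C_c^{ij}}.$$

By (4), $Jw_{n1}=w_{n1}$, so for $k=1$ the operator does not depend on $j$. Since $C_c^{i0}$ and $C_c^{i1}$ are on opposite wings, they give it the same expectation, and these terms cancel in pairs. For $k=2,3$ we have $Jv_{nk}=v_{nk}$, so the terms from $C_c^{0j}$ and $C_c^{1j}$ cancel for the same reason. Thus $G_n=G_{n+1}+G_{n+2}$.

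*Step 3: the size of the entries*. Let $\mu_j$ be the distribution of $\lambda$ when $F^{0j}$ is paired with $F^{1j}$. Let $m_n^j(\lambda)$ be the probability, given $\lambda$, that their $n$th observables disagree. Part (b) of the Transfer Lemma gives

$$|G_n|\le2m_n^0+2m_n^1.$$

By monotone convergence, QM Predictions, (6) and (1),

$$\int\sum_n g^{-n}m_n^j(\lambda)\,d\mu_j(\lambda)=\sum_ng^{-n}s_n^2<\infty .$$

So $g^{-n}m_n^j(\lambda)\to0$ outside a set of $\mu_j$-probability zero. By Weak H.A., that set has probability zero at every pair of settings. Therefore $g^{-n}G_n\to0$ for almost every $\lambda$.

The Ledger Lemma now gives $G_1+G_2=0$, and Step 1 completes the proof. ∎

To pass from one bit to infinitely many, call working qubit 0 and the spectators the *data* qubits. Measuring $\sigma^z$ on them yields bits $d_0,d_1,d_2,\ldots$, where $+1$ is read as 0 and $d_0$ comes from the working qubit. For $n\ge1$, let $\Pi_{k,n}$ be the projection onto the event

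$$d_0+2d_1+\cdots+2^{n-1}d_{n-1}\equiv k\pmod{2^n}.$$

We use the familiar odometer, which adds 1 and carries. For $m\ge0$, let

$$R_m=|0\cdots01\rangle\langle1\cdots10|$$

act on data qubits $0,\ldots,m$. The projections $R_m^*R_m$ are mutually orthogonal and have traces $2^{-m-1}$, so they sum to 1. The same holds for the $R_mR_m^*$. Hence $U=\sum_mR_m$ converges strongly to a unitary in $\mathcal A$. It commutes with $Z_1$ and $Z_2$, and

$$U\Pi_{k,n}U^*=\Pi_{k+1,n}. \tag{7}$$

Enlarge the experiment in two ways. First, for each $F$, $C$ and $D$ setting, add a copy on the same wing in which every observable $O$, including those of the spectators, is replaced by $UOU^*$. This adds nine settings per wing. Second, add *target* settings $K_A$ and $K_B$, which measure just the data bits. Each wing now has twenty settings.

*The Exact Theorem*: In this experiment, assume QM Predictions, Weak H.A. and P.I. Then, for almost every $\lambda$,

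$$P(\cdot\mid K_A,K_B,\lambda)=Q(\cdot\mid K_A,K_B).$$

That is, given $\lambda$, Alice's and Bob's infinite strings are identical, and their bits are independent and fair.

*Proof*: For even $k$, we have $\Pi_{k,n}-\Pi_{k+1,n}=HZ_0$, where $H$ specifies the bits $d_1,\ldots,d_{n-1}$. So the Fair Coin Theorem gives

$$\langle\Pi_{k,n}\rangle_{T_A}=\langle\Pi_{k+1,n}\rangle_{T_A}.$$

Conjugation by $U$ preserves operator identities and traces. Also, by (7), the original settings $T_A$ and $T_B$ measure $UHZ_lU^*$ for $l=0,1,2$. So the proof of the Fair Coin Theorem applies to the copied settings together with $T_A$ and $T_B$. It gives $\langle UHZ_0U^*\rangle_{T_A}=0$, which says

$$\langle\Pi_{k+1,n}\rangle_{T_A}=\langle\Pi_{k+2,n}\rangle_{T_A}.$$

All $2^n$ of these probabilities are therefore equal, and each is $2^{-n}$. The Transfer Lemma carries them from $T_A$ to $K_B$, and shows that $K_A$ and $K_B$ agree on every bit. Finally, a distribution on infinite strings is determined by the probabilities of their finite initial segments. ∎

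The result does not depend on maximal entanglement or on equal probabilities. Suppose Alice and Bob instead share infinitely many copies of an entangled state $\sum_i\sqrt{\rho_i}\,|ii\rangle$, with finitely many weights $\rho_i>0$. Let $\mathcal A_\rho$ be the von Neumann algebra generated by those of Alice's operators $|i_1\cdots i_n\rangle\langle j_1\cdots j_n|$ for which $\rho_{i_1}\cdots\rho_{i_n}=\rho_{j_1}\cdots\rho_{j_n}$. If the weights are equal, this is her whole algebra. It always contains the measurement of the first copy in the basis $|i\rangle$, whose Born weights are the $\rho_i$.

*Corollary*: For any projective measurement $\{\Pi_x\}$ in $\mathcal A_\rho$ with countably many outcomes, there is an experiment with twenty settings per wing, whose targets $K_A$ and $K_B$ are this measurement and its mirror, in which the three premises imply
$$P(X=Y=x\mid K_A,K_B,\lambda)=\langle\Psi,\Pi_x\Psi\rangle$$
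for all $x$ and almost every $\lambda$.

*Proof*: Each generator satisfies $\tilde O\Psi=O\Psi$, and this property passes to the algebra they generate. It follows that $\tau(O)=\langle\Psi,O\Psi\rangle$ is a trace on $\mathcal A_\rho$. It is faithful because the weights are positive.

The algebra contains all finite permutations of the copies. Suppose $O$ is in its center. Approximate $O$, in the norm $\tau(O^*O)^{1/2}$, by an element $O_1$ acting on finitely many copies. A permutation turns $O_1$ into an equally good approximation $O_2$ acting on disjoint copies, and $\tau(O_1^*O_2)=|\tau(O_1)|^2$. In the limit $\tau(O^*O)=|\tau(O)|^2$, so $O$ is a scalar. Being infinite-dimensional, $\mathcal A_\rho$ is thus a factor of type II₁.

I use two standard facts about such factors (Takesaki (1979), chapter V). They contain infinitely many mutually commuting unital copies of the $2\times2$ matrices. And two countable partitions of the identity into projections are unitarily conjugate whenever corresponding projections have equal traces.

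By the first fact, we can build the twenty-setting experiment inside $\mathcal A_\rho$. Partition the data strings into Borel sets $B_x$ with fair-coin probabilities $\tau(\Pi_x)$. By the second fact, we can conjugate the whole experiment so that the projection for $B_x$ is $\Pi_x$. Now replace the targets by $\{\Pi_x\}$ and its mirror.

As before, the data string at $T_B$ is fair given $\lambda$. Two events have QM probability zero: that Alice gets $x$ at $K_A$ while Bob's string at $T_B$ lies outside $B_x$, and that $K_A$ and $K_B$ disagree. So both have probability zero given almost every $\lambda$, which proves the claim. ∎

**6. Why the Exact Theorem is Stronger**. Compared with the Colbeck-Renner argument, the Exact Theorem weakens H.A. to Weak H.A., and replaces infinitely many settings by twenty. It also contradicts O.I., since the target outcomes remain both random and perfectly correlated given $\lambda$. So it implies Bell's conclusion.

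Compared with Forster's theorem, it replaces Simplified QM by QM. To see that this matters, consider a planar version of the model of Hall (2010). Let $\lambda$ be an angle in $[0°,180°)$, and let a photon on either wing pass a polarizer at angle $a$ just in case $\cos2(a-\lambda)>0$.

If the polarizers differ by an angle $\theta$ strictly between $0°$ and $90°$, the set of $\lambda$ giving a match and the set giving a mismatch both have positive length. Let $\mu_{ab}$ spread probability $\cos^2\theta$ evenly over the first set and $\sin^2\theta$ evenly over the second. For $\theta=0°$ or $90°$, let it be uniform. Shifting $\lambda$ by $90°$ reverses both outcomes, so the marginals are ½ and the QM probabilities are reproduced.

All these densities are positive, so Weak H.A. holds. Each outcome is determined by $\lambda$ and the local setting, so P.I. holds and prediction is perfect. This one model works for chains of every length at once. The difficulty is that Weak H.A. allows a different distribution of $\lambda$ at each link, so small errors at different links cannot be added. Step 3 avoids this, because each infinite sum of errors is taken at a *single* pair of settings.

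Could a simpler experiment have served? Two features of ours are unavoidable, even under H.A. For the next theorem, an experiment is any unit vector $\Psi$ together with a projective measurement for each setting, where Alice's projections commute with Bob's. Its *graph* has the settings as vertices and the pairs in $S$ as edges.

*The No-Chain Theorem*: Let $S$ be finite, and let $E$ be an event at one of its settings, with QM probability $p$ strictly between 0 and 1. Suppose that either

(a) every setting has finitely many outcomes, or

(b) the graph is planar.

Then some model satisfying QM Predictions, H.A. and P.I. gives $E$ a probability different from $p$ for every $\lambda$.

*Proof of* (a): Let $\Pi$ be the projection for $E$, and put $\chi=(\Pi-p)\Psi$. If $\Pi^a_x$ and $\Pi^b_y$ are Alice's and Bob's projections, define

$$\Delta(x,y\mid a,b)=\operatorname{Re}\langle\chi,\Pi^a_x\Pi^b_y\Psi\rangle.$$

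Its sum over $y$ does not depend on $b$, its sum over $x$ does not depend on $a$, and its total is zero. It vanishes wherever $Q$ does. As there are finitely many entries, $Q\pm\varepsilon\Delta$ are probability distributions for small $\varepsilon>0$. Let $\lambda$ be a fair choice of sign, independent of the settings. The probability of $E$ given $\lambda$ is then $p\pm\varepsilon p(1-p)$. ∎

Part (a) is a close relative of the theorem of Ramanathan et al. (2016b) that, with finitely many settings and outcomes, no nonlocal extreme point of the no-signaling correlations is quantum. Part (b) is proved in the Appendix.

The graph of a Sorites chain is a cycle, and so it is planar. Forster suggests that his exact argument is special to Sorites chains. Part (b) shows that, in real QM, a finite chain never supports it.

**7. Discussion**. A hidden variable theory that reproduces QM, and adds anything at all to the quantum prediction for the target measurement, has two options. It can violate P.I. Or it can say that some set of hidden states, which occurs with positive probability at one of the finitely many setting pairs, has probability zero at another. Making those states very unlikely is not enough, and neither is giving up O.I.

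The conclusion concerns the target settings. I do not claim that all probabilities at the auxiliary settings are fixed. But any finite list of targets allowed by the Corollary can be treated together, by taking the union of their experiments. In particular, finitely many extra settings force every marginal in any given polarizer chain to be exactly ½, which is the conclusion Forster sought.

The experiment is noiseless and uses infinitely many entangled pairs, so it is an argument about what QM predicts rather than a laboratory proposal. Infinitely many outcomes are necessary, by part (a) of the No-Chain Theorem. I do not know whether a state in an ordinary tensor product of two Hilbert spaces could replace the infinitely many pairs. Nor do I know the least number of settings per wing that forces one exactly fair coin. It lies between three and ten, since a graph with only two settings on one wing is planar.

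**Appendix**. Here is the proof of part (b) of the No-Chain Theorem. The use of planarity is adapted from Arkhipov's (2012) treatment of parity games. By symmetry, suppose that $E$ belongs to Alice's setting $a^*$. Let $\Pi$ be its projection, and fix an edge $e^*$ at $a^*$. Write $Q_e$ for the QM distribution at the edge $e$.

Let $L$ be the real Banach space $\bigoplus_{e\in S}L^1(Q_e)$, with the sum norm. Let $N\subset L$ consist of the families $(\alpha_e(x)-\beta_e(y))_{e\in S}$, with $\alpha_e$ and $\beta_e$ bounded and measurable, such that:

- at each of Alice's settings, the $\alpha_e$ on the incident edges sum to a constant;
- at each of Bob's settings, the $\beta_e$ on the incident edges sum to a constant.

Let $h\in L$ be the indicator $1_E$ at $e^*$, and zero at every other edge.

It suffices to show that $h$ is not in the closure of the subspace $N$. For then the Hahn-Banach theorem gives functions $\omega_e$, with $|\omega_e|\le1$, that define a functional vanishing on $N$ but not on $h$. Put

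$$P(\cdot\mid e,\pm)=(1\pm\omega_e)\,Q_e,$$

and let $\lambda$ be a fair choice of sign, independent of the settings. These measures are normalized, because $N$ contains the family that is 1 on a single edge and zero elsewhere. They satisfy P.I., because $N$ contains the family that is the indicator of a local event on one edge and minus that indicator on another edge at the same setting. They average to $Q_e$. And they change the probability of $E$, because the functional does not vanish on $h$.

Suppose, then, that $h$ is in the closure of $N$. For every $\delta>0$, subtracting a suitable member of $N$ from $h$ gives functions with

$$\sum_e\int|\alpha_e-\beta_e|\,dQ_e\le\delta,$$

whose sum at each setting is constant, except that at $a^*$ it is $1_E$ plus a constant. Let $U_e$ and $V_e$ be Alice's and Bob's unitaries corresponding to the functions $\exp(\mathrm i\alpha_e)$ and $\exp(\mathrm i\beta_e)$ of their outcomes. Since $|\exp(\mathrm i\alpha)-\exp(\mathrm i\beta)|^2\le2|\alpha-\beta|$,

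$$\|U_e^{\pm1}\Psi-V_e^{\pm1}\Psi\|^2\le2\delta .$$

Write $\approx$ for equality up to a vector that tends to zero with $\delta$. For a fixed word $W$ in the $U_e^{\pm1}$, let $\hat W$ be the reversed word in the $V_e^{\pm1}$. Replacing one letter at a time from the right, and commuting Bob's operators past Alice's, gives $W\Psi\approx\hat W\Psi$.

Call a word *inert* if $W\Psi\approx z\Psi$ for some phase $z$, which may depend on $\delta$. Products and inverses of inert words are inert. So are conjugates. For if $W$ is inert, $W_1$ is any word and $W_2=W_1^{-1}$, then

$$W_1WW_2\Psi\approx\hat W_2W_1W\Psi\approx z\hat W_2W_1\Psi\approx zW_1W_2\Psi=z\Psi.$$

Thus the inert words form a normal subgroup of the free group on the edges.

Draw the graph in the plane, with each edge directed from Alice to Bob. Form a word at each vertex by reading clockwise, writing $U_e$ for an outgoing end and $U_e^{-1}$ for an incoming end. At each of Alice's vertices other than $a^*$, this word equals a phase. At each of Bob's vertices, $\hat W$ equals a phase. So all these words are inert.

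Now contract an edge joining $a^*$ to another vertex, keeping any loops and parallel edges. After cyclic rotations, which are conjugations, the two vertex words have the forms $WU_e^{\pm1}$ and $U_e^{\mp1}W'$. The merged vertex has their product $WW'$ as its word. Hence the new word at $a^*$ is inert if and only if the old one was.

Continue until the component of $a^*$ has one vertex. Its edges are now loops that do not cross, so their ends are nested like brackets, and its word cancels to the empty word. Therefore the original word at $a^*$ was inert.

But that word equals a phase times $\exp(\mathrm i\Pi)$, and

$$|\langle\Psi,\exp(\mathrm i\Pi)\Psi\rangle|=|1-p+p\exp(\mathrm i)|<1$$

independently of $\delta$. So it is not inert. This contradiction completes the proof. ∎
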